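\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\po}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\BAP}{\operatorname{BAP}}
\newcommand{\Me}{\operatorname{M}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Almost Periodic Solutions of Viscous Systems]
{Decay and Non-Decay of Almost Periodic Solutions to Viscous Systems of Conservation Laws}
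\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the decay of almost periodic solutions to their mean value, known for scalar equations, fails for viscous systems of conservation laws. It fails in one space dimension, for a strictly hyperbolic, genuinely nonlinear system with a uniformly convex entropy, and for initial data with only two frequencies. We also prove that the decay does hold, for all bounded Besicovitch almost periodic solutions and with no nonlinearity condition, when the system has a coordinate system of Riemann invariants.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

We ask whether viscosity forces a bounded almost periodic solution of a system of conservation laws to approach its mean value. The problem is
\begin{align}
&\po_tu+\po_xf(u)=\po_x^2u,\qquad x\in\R,\quad t>0,\label{e1.1}\\
&u(0,x)=u_0(x),\qquad x\in\R,\label{e1.2}
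\end{align}
where $\U\subset\R^n$ is open and $f\in C^\infty(\U;\R^n)$. An entropy pair is a pair of smooth functions $(\eta,q)$ with $\nabla q=\nabla\eta\,Df$. We always assume that
\begin{equation}\label{e1.3}
\text{there is an entropy pair $(\eta_*,q_*)$ with $D^2\eta_*>0$ in $\U$.}
\end{equation}
If $f=\nabla\Psi$, this holds with $\eta_*=\frac12|u|^2$ and $q_*=u\cdot\nabla\Psi-\Psi$. The system is \emph{strictly hyperbolic} if $Df$ has $n$ distinct real eigenvalues $\la_j$ at every point. It is \emph{genuinely nonlinear} if, in addition, the corresponding eigenvectors $r_j$ satisfy $\nabla\la_j\cdot r_j\ne0$ everywhere, for every $j$.

We write $\BAP(\R)$ for the Besicovitch almost periodic functions, that is, the limits of trigonometric polynomials in the semi-norm
$$
N_1(g):=\limsup_{R\to\infty}\frac1{2R}\int_{-R}^R|g(x)|\,dx.
$$
Each such function has a mean value $\Me(g):=\lim_{R\to\infty}\frac1{2R}\int_{-R}^Rg\,dx$ (see \cite{B}).

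\begin{definition}\label{D:1.1}
A \emph{bounded solution} of \eqref{e1.1}-\eqref{e1.2} is a measurable function $u$ on $[0,\infty)\times\R$, with values in a compact set $K\subset\U$, such that
\begin{equation}\label{e1.4}
u(t)=H_t*u_0-\int_0^t\po_xH_{t-s}*f(u(s))\,ds,\qquad t>0,
\end{equation}
where $H_t$ is the heat kernel.
\end{definition}

A classical solution with values in such a set $K$ is a bounded solution. Conversely, by parabolic regularity, a bounded solution is smooth for $t>0$, and each of its derivatives is bounded on $[t_0,\infty)\times\R$ for every $t_0>0$. The property under study is
\begin{equation}\label{e1.5}
\lim_{t\to\infty}\Me\bigl(|u(t,\cdot)-\Me(u_0)|\bigr)=0.
\end{equation}

Frid and Li \cite{FL} proved \eqref{e1.5} for scalar equations with data in $L^\infty\cap\BAP$, in any space dimension, and even with degenerate diffusion. They assume a non-degeneracy condition, which a full viscosity satisfies automatically. For systems with \emph{periodic} data, \eqref{e1.5} follows from \eqref{e1.3} and the Poincar\'e inequality. Our main result shows that, for systems, the passage from periodic to almost periodic data is impossible, even under all the classical structural assumptions. Throughout,
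$$
\g:=\frac{\sqrt5-1}2,\qquad\text{so that}\quad\g+\g^2=1.
$$

\begin{theorem}\label{T:1.1}
Let $0<\ve\le1/2$ and $n=96$. There are an open convex set $\U\subset\R^n$ containing $0$ and a function $\Psi\in C^\infty(\U)$ such that, with $f=\nabla\Psi$:
\begin{enumerate}
\item[(i)] The system is strictly hyperbolic and genuinely nonlinear in $\U$, and $\frac12|u|^2$ is an entropy.
\item[(ii)] For some $k>0$ there is a nonzero trigonometric polynomial $u_0$, with frequencies $\pm k$ and $\pm\g k$, for which \eqref{e1.1}-\eqref{e1.2} has a smooth bounded solution satisfying
\begin{equation}\label{e1.6}
(1-\ve)\|u_0\|_\infty\le|u(t,x)|\le\|u_0\|_\infty\qquad\text{for all $t\ge0$ and all $x\in\R$.}
\end{equation}
For every $t\ge0$, $u(t,\cdot)$ is a trigonometric polynomial with mean value $0$.
\end{enumerate}
\end{theorem}

If we ask only for a symmetric hyperbolic system, then six equations suffice, and a single flux admits such solutions with arbitrarily small data.

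\begin{theorem}\label{T:1.2}
There is $\Phi\in C_c^\infty(\R^6)$ such that \eqref{e1.1}, with $f=\nabla\Phi$, has the following property. For every $0<\ve\le1/2$ there is a solution as in Theorem~\ref{T:1.1}\,{\rm(ii)} whose initial function satisfies $\|\po_x^lu_0\|_\infty\le\ve$ for all $l\ge0$.
\end{theorem}

So genuine nonlinearity is not sufficient for \eqref{e1.5}. The next theorem shows that it is not necessary either. We say that a strictly hyperbolic system is \emph{rich} (cf.\ \cite{Se2}) if there is a diffeomorphism $w=(w_1,\dots,w_n)$ of $\U$ onto an open subset of $\R^n$ such that $\nabla w_j\,Df=\la_j\nabla w_j$ for all $j$. When $n\ge3$ we also require $w(\U)$ to be a product of intervals. Every strictly hyperbolic $2\times2$ system is rich near each state.

\begin{theorem}\label{T:1.3}
Assume that the system is strictly hyperbolic and rich, and that \eqref{e1.3} holds. If $u$ is a bounded solution of \eqref{e1.1}-\eqref{e1.2} with $u_0\in\BAP(\R)$, then $u(t,\cdot)\in\BAP(\R)$ for all $t>0$, and \eqref{e1.5} holds.
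\end{theorem}

\begin{remark}\label{R:1.1}
In Theorem~\ref{T:1.3} nothing is assumed about the spectrum of $u_0$, the size of the oscillation of $u$, or the nonlinearity of the fields. It applies, for instance, to the $p$-system with any smooth pressure law such that $p'<0$. The boundedness of $u$ is a hypothesis, which may be checked by means of invariant regions when these exist.
\end{remark}

\begin{remark}\label{R:1.2}
For the systems in Theorems~\ref{T:1.1} and~\ref{T:1.2}, every periodic bounded solution decays exponentially. Indeed, over a period one has $\frac{d}{dt}\int|u-\Me(u_0)|^2\,dx=-2\int|\po_xu|^2\,dx$. Also, a dilation of $(t,x)$ shows that the same fluxes give counterexamples when $\po_x^2u$ is replaced by $\nu\po_x^2u$, however large $\nu>0$ is.
\end{remark}

\begin{remark}\label{R:1.3}
The fluxes in Theorems~\ref{T:1.1} and~\ref{T:1.2} are constructed for the purpose. They are smooth but not analytic, and we have not tried to minimize the number $96$. We do not decide \eqref{e1.5} for systems of three, four or five equations that are not rich, nor for the full Navier-Stokes system.
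\end{remark}

The study of the decay of periodic solutions of systems goes back to Glimm and Lax \cite{GL}. Chen and Frid \cite{CF} derived such decay from the compactness of the scaling family $u(Tt,Tx)$, which for genuinely nonlinear $2\times2$ systems comes from compensated compactness \cite{Di}. Frid \cite{Fr} carried this method over to almost periodic solutions of inviscid and viscous systems. He assumes the same compactness, together with a growth condition on the inclusion intervals of the solution. For scalar equations the growth condition was removed by Panov \cite{Pv1} in the hyperbolic case, and by Frid and Li \cite{FL} in the anisotropic degenerate parabolic case, building on the periodic result of Chen and Perthame \cite{CP} (see also \cite{Pv2}). These scalar results rest on $L^1$-contraction, which is not available for systems. Resonant interactions are known to sustain periodic waves in \emph{inviscid} gas dynamics and in its asymptotic models \cite{MRS,Pe,TY}. Such waves say nothing about \eqref{e1.1}, since viscosity damps every periodic solution.

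Here we use resonance to escape the viscosity, by moving the energy to lower and lower frequencies. The numbers $k_m=k\g^m$ satisfy $k_m=k_{m+1}+k_{m+2}$. At stage $m$, an exact three-wave interaction empties the mode $k_m$ into the modes $k_{m+1}$ and $k_{m+2}$. Viscosity removes a small amount of energy at each stage, and these amounts are summable. The loss also serves as a clock: $|u|$ is a strictly decreasing function of $t$ alone, so one autonomous flux can switch the interactions on and off. Chains of triads on Fibonacci frequencies are familiar from shell models of turbulence \cite{Dit,VSF}. The ideas of programming a cascade into an energy-preserving nonlinearity, and of choosing a solution first and the nonlinearity afterwards, are borrowed from Tao's work on blow-up \cite{Ta1,Ta2}.

The proof of Theorem~\ref{T:1.3} uses neither contraction nor compensated compactness. On the line, two conserved densities whose supports are disjoint cannot pass through each other, so the scale on which they are interlaced cannot grow. We measure this by an interaction functional, in the spirit of those of Glimm \cite{Gl} and Bony \cite{Bo}. The densities are provided by entropies supported in a half-space, a classical tool \cite{Se1,PT}.

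The paper is organized as follows. In Section~\ref{S:2} we construct the cascade and prove Theorem~\ref{T:1.2}. In Section~\ref{S:3} we realize the same cascade in a strictly hyperbolic, genuinely nonlinear system, which proves Theorem~\ref{T:1.1}. Section~\ref{S:4} is independent of these two and contains the proof of Theorem~\ref{T:1.3}.

\section{The inverse cascade and the proof of Theorem~\ref{T:1.2}}\label{S:2}

We start with a single stage, in normalized variables. Fix $\beta\in C_c^\infty(0,1)$ with $\beta\ge0$ and $\int\beta=1$. For parameters $\theta>0$, $\kappa\ge0$ and $p\in[\frac35,\frac45]$, consider on $0\le s\le1$ the system
\begin{equation}\label{e2.1}
\begin{aligned}
a'&=-\theta\beta\,bc-\kappa a,&\qquad a(0)&=\sqrt p,\\
b'&=\g\theta\beta\,ac-\kappa\g^2b,&b(0)&=\sqrt{1-p},\\
c'&=\g^2\theta\beta\,ab-\kappa\g^4c,&c(0)&=0.
\end{aligned}
\end{equation}
Since $\g+\g^2=1$, the energy $\EE:=a^2+b^2+c^2$ satisfies
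\begin{equation}\label{e2.2}
\EE'=-2\kappa(a^2+\g^2b^2+\g^4c^2),\qquad e^{-2\kappa}\le\EE\le1.
\end{equation}

\begin{lemma}[One stage]\label{L:2.1}
There are constants $\kappa_*\in(0,1)$ and $C_l$, $l\ge0$, with the following property. For all $\kappa\in(0,\kappa_*]$ and $p\in[\frac35,\frac45]$, one can choose $\theta\in[1,7]$ so that:
\begin{enumerate}
\item[(i)] $a(1)=0$, $c(1)>0$ and $b(1)^2/\EE(1)\in[\frac35,\frac45]$.
\item[(ii)] $b\ge\frac14$ and $\max\{|a|,|c|\}\ge\frac14$ on $[0,1]$.
\item[(iii)] $\theta\beta(s)=G(\EE(s))$ on $[0,1]$, for some $G\in C_c^\infty((\EE(1),1))$ satisfying $|G^{(l)}|\le C_l\kappa^{-l}$ for all $l\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\kappa=0$ the solution of \eqref{e2.1} is $(\bar a,\bar b,\bar c)(\theta\int_0^s\beta)$, where
$$
\bar a'=-\bar b\bar c,\qquad\bar b'=\g\bar a\bar c,\qquad\bar c'=\g^2\bar a\bar b,
$$
with the same initial values. This system has the first integrals
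$$
\bar c^2+\g^2\bar a^2=\g^2p,\qquad\bar b^2+\g\bar a^2=1-\g^2p.
$$
Hence, at all times,
\begin{equation}\label{e2.3}
\bar b\ge\sqrt{1-p}\ge\frac1{\sqrt5},\qquad\bar a^2+\bar c^2\ge\g^2p>\frac15.
\end{equation}
Moreover, $\bar a=\sqrt p\cos\varphi$ and $\bar c=\g\sqrt p\sin\varphi$, where $\varphi(0)=0$ and $\varphi'=\g\bar b\in[\g/\sqrt5,\g]$. So $\varphi$ reaches $\pi/2$ at a time $\sigma_p\in[2,6]$. At that time $\bar a=0$, $\bar c=\g\sqrt p$ and $\bar b^2=1-\g^2p\in[0.69,0.78]$.

We may therefore fix $\tau\in(0,1)$ and $c_0>0$, independent of $p$, such that
$$
\bar a(\sigma_p-\tau)\ge c_0,\qquad\bar a(\sigma_p+\tau)\le-c_0,
$$
and such that $\bar c\ge c_0$ and $\bar b^2\in[0.65,0.79]$ on $J:=[\sigma_p-\tau,\sigma_p+\tau]$.

By Gronwall's inequality, the solution of \eqref{e2.1} differs by $O(\kappa)$ from the solution with $\kappa=0$, uniformly in $s$, $p$ and $\theta\in J$. For small $\kappa$, the continuous function $\theta\mapsto a(1)$ thus changes sign on $J$. We choose $\theta$ to be one of its zeros. If $\kappa_*$ is small enough, (i) follows from the choice of $J$, and (ii) from \eqref{e2.3}.

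For (iii), put $\psi:=(1-\EE)/\kappa$. By \eqref{e2.2} and (ii),
$$
\psi'=2(a^2+\g^2b^2+\g^4c^2)\ge\g^2/8.
$$
By \eqref{e2.1}, each derivative of $\psi$ is bounded independently of $\kappa$, $p$ and $\theta$. The same is then true of the inverse function $\psi^{-1}$. We take $G(y):=\theta\beta\bigl(\psi^{-1}((1-y)/\kappa)\bigr)$ for $\EE(1)\le y\le1$, and $G:=0$ elsewhere.
\end{proof}

We now join infinitely many stages.

\begin{proposition}[The cascade]\label{P:2.1}
Let $r,k\in(0,1]$ and $0<\ve\le1/2$, and put $k_m:=k\g^m$. There are times $0=t_0<t_1<\cdots$ tending to $\infty$, real functions $A_m\in C^\infty([0,\infty))$, and functions $g_m\in C_c^\infty(\R)$, $m\ge0$, with the following properties, where $E:=\sum_mA_m^2$.
\begin{enumerate}
\item[(i)] $A_0(0)>0$, $A_1(0)>0$ and $A_2(0)=0$. On $[t_m,t_{m+1}]$ all the amplitudes other than $A_m,A_{m+1},A_{m+2}$ vanish, and
\begin{equation}\label{e2.4}
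\begin{aligned}
A_m'+k_m^2A_m&=-k_m\,g_m(E)\,A_{m+1}A_{m+2},\\
A_{m+1}'+k_{m+1}^2A_{m+1}&=k_{m+1}\,g_m(E)\,A_mA_{m+2},\\
A_{m+2}'+k_{m+2}^2A_{m+2}&=k_{m+2}\,g_m(E)\,A_mA_{m+1}.
\end{aligned}
\end{equation}
\item[(ii)] On $[t_m,t_{m+1}]$ we have $A_{m+1}\ge r/8$ and $\max\{|A_m|,|A_{m+2}|\}\ge r/8$.
\item[(iii)] $E$ is strictly decreasing, $E(0)=r^2$, $E\ge(1-\ve)^2r^2$, and $\supp g_m\subset(E(t_{m+1}),E(t_m))$.
\item[(iv)] For every $l\ge0$, $\sum_m\|g_m\|_{C^l}\le Ck$, where $C$ depends only on $l$, $r$ and $\ve$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set
$$
\kappa_m:=\frac{\min\{\kappa_*,\ve/2\}}{(m+1)^2},\qquad t_{m+1}-t_m:=\frac{\kappa_m}{k_m^2}.
$$
Then $\sum_m\kappa_m\le\ve$ and $t_m\to\infty$. Start with $r_0=r$ and $p_0=3/4$. Given $r_m$ and $p_m$, let $(a,b,c)$, $\EE$ and $G$ be provided by Lemma~\ref{L:2.1} with $\kappa=\kappa_m$ and $p=p_m$. On $[t_m,t_{m+1}]$ define
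$$
(A_m,A_{m+1},A_{m+2})(t):=r_m\,(a,b,c)\Bigl(\frac{t-t_m}{t_{m+1}-t_m}\Bigr),
$$
and let the other amplitudes be zero. Put
$$
g_m(y):=\frac{k_m}{\kappa_mr_m}\,G\Bigl(\frac y{r_m^2}\Bigr),\qquad r_{m+1}:=r_m\EE(1)^{1/2},\qquad p_{m+1}:=\frac{b(1)^2}{\EE(1)}.
$$
Then \eqref{e2.4} is \eqref{e2.1} in the new variables.

By Lemma~\ref{L:2.1}, $p_{m+1}\in[\frac35,\frac45]$, so the construction continues. At $t=t_{m+1}$, both stage $m$ and stage $m+1$ give
$$
(A_m,A_{m+1},A_{m+2},A_{m+3})=r_{m+1}\bigl(0,\sqrt{p_{m+1}},\sqrt{1-p_{m+1}},0\bigr).
$$
So the amplitudes are continuous. Since $\beta$ vanishes near $0$ and $1$, every $A_j$ solves $A_j'=-k_j^2A_j$ near each $t_m$. Hence they are smooth.

By \eqref{e2.2}, $E$ is strictly decreasing and $E^{1/2}\ge re^{-\ve}\ge(1-\ve)r$. In particular $r_m\ge r/2$, and (ii), (iii) follow from Lemma~\ref{L:2.1}. Finally, Lemma~\ref{L:2.1}\,(iii) gives
$$
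\|g_m\|_{C^l}\le C(l,r)\,k_m\kappa_m^{-l-1}\le C(l,r,\ve)\,k\,\g^m(m+1)^{2l+2},
$$
and summing over $m$ we get (iv).
\end{proof}

We identify $\C$ with $\R^2$. For a real function of $Z\in\C$, we denote by $\nabla_Z$ its real gradient, regarded as a complex number. The components of $Z\in\C^3$ are indexed modulo $3$. Define
$$
T_m(Z):=\operatorname{Im}\bigl(\overline{Z_m}\,Z_{m+1}Z_{m+2}\bigr).
$$
Then
\begin{equation}\label{e2.5}
\begin{gathered}
\nabla_{Z_m}T_m=-iZ_{m+1}Z_{m+2},\\
\nabla_{Z_{m+1}}T_m=iZ_m\overline{Z_{m+2}},\qquad\nabla_{Z_{m+2}}T_m=iZ_m\overline{Z_{m+1}}.
\end{gathered}
\end{equation}
With the amplitudes of Proposition~\ref{P:2.1}, let
\begin{equation}\label{e2.6}
Z_j(t,x):=\sum_{m\equiv j\ (\mathrm{mod}\ 3)}A_m(t)\,e^{ik_mx},\qquad j=0,1,2.
\end{equation}
At each time, each of these sums has at most one nonzero term. Therefore
\begin{equation}\label{e2.7}
|Z(t,x)|^2=E(t)\qquad\text{for all $x\in\R$.}
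\end{equation}

Let $t\in[t_m,t_{m+1}]$. Because $k_m=k_{m+1}+k_{m+2}$, the product $\overline{Z_m}Z_{m+1}Z_{m+2}$ equals $A_mA_{m+1}A_{m+2}$, which is real. For the same reason, the three expressions in \eqref{e2.5} are plane waves with frequencies $k_m$, $k_{m+1}$ and $k_{m+2}$. Their $x$-derivatives have amplitudes
$$
k_mA_{m+1}A_{m+2},\qquad-k_{m+1}A_mA_{m+2},\qquad-k_{m+2}A_mA_{m+1}.
$$
Comparing with \eqref{e2.4}, we obtain, on $[t_m,t_{m+1}]\times\R$,
\begin{equation}\label{e2.8}
T_m(Z)=0,\qquad\po_tZ+\po_x\bigl(g_m(E)\nabla T_m(Z)\bigr)=\po_x^2Z.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:1.2}]
Given $r$, $\ve$ and $k$, define on $\C^3=\R^6$
$$
\Phi_{r,\ve,k}(Z):=\sum_{m\ge0}g_m(|Z|^2)\,T_m(Z).
$$
By Proposition~\ref{P:2.1}\,(iv), the series converges in every $C^l$, and $\|\Phi_{r,\ve,k}\|_{C^l}\le C(l,r,\ve)k$. Its sum is supported in the shell $(1-\ve)r\le|Z|\le r$.

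We evaluate its gradient along the function \eqref{e2.6}, for $t\in[t_m,t_{m+1}]$. By \eqref{e2.7} and Proposition~\ref{P:2.1}\,(iii), only the $m$-th term contributes. Since $T_m(Z)=0$, the gradient equals $g_m(E)\nabla T_m(Z)$. Thus, by \eqref{e2.8}, $Z$ solves \eqref{e1.1} with flux $\nabla\Phi_{r,\ve,k}$. It satisfies \eqref{e1.6} by \eqref{e2.7}. Its initial value is $(A_0(0)e^{ikx},A_1(0)e^{i\g kx},0)$, which is bounded by $r$ together with all its derivatives.

For $N\ge1$, take $r=2^{-N}$ and $\ve=2^{-N-1}$. Choose $k$ so small that the corresponding function $\Phi^N:=\Phi_{r,\ve,k}$ satisfies $\|\Phi^N\|_{C^N}\le2^{-N}$. Then $\Phi:=\sum_N\Phi^N$ belongs to $C_c^\infty(\R^6)$. The shells are pairwise disjoint, and $\Phi=\Phi^N$ near the $N$-th one. So the $N$-th solution solves \eqref{e1.1} with $f=\nabla\Phi$. Taking $N$ large proves the theorem.
\end{proof}

\begin{remark}\label{R:2.1}
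For large $t$, the wavelength of these solutions is of order $\sqrt t\log t$, only slightly above the diffusive scale. In particular $u(Tt,Tx)$ tends weakly to $0$ as $T\to\infty$, and by \eqref{e1.6} it has no strongly convergent subsequence. The same holds for the solution constructed in the next section. Thus the compactness hypothesis of \cite{Fr} cannot be dropped.
\end{remark}

\section{Strict hyperbolicity and genuine nonlinearity}\label{S:3}

In this section we prove Theorem~\ref{T:1.1}. We first replace each $Z_j$ by eight waves travelling at different speeds. The resulting twenty-four waves are redundant, in the sense that each of them is a smooth function of the others. We then use this redundancy to separate the eigenvalues and to make every field genuinely nonlinear, without changing the flux along the solution.

For $j=0,1,2$, let
$$
S_j:=\{\la\in\Z\,:\,4j+1\le|\la|\le4j+4\},\qquad S:=S_0\cup S_1\cup S_2.
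$$
Each $S_j$ has eight elements, and their sum is zero. The indices $j$ are again read modulo $3$. Let $\Sigma_m$ be the set of all $z=(z_\la)_{\la\in S}\in\C^S$ of the form
\begin{equation}\label{e3.1}
z_\la=Z_j\,\om_j^\la\quad\text{for $\la\in S_j$},\qquad|\om_j|=1,\quad|Z_j|\le1,\quad j=0,1,2,
\end{equation}
where
\begin{equation}\label{e3.2}
\om_m=\om_{m+1}\om_{m+2},\qquad|Z_{m+1}|\ge\tfrac18,\qquad\max\{|Z_m|,|Z_{m+2}|\}\ge\tfrac18.
\end{equation}
This set is compact and depends only on $m$ modulo $3$. Put $\Sigma:=\Sigma_0\cup\Sigma_1\cup\Sigma_2$.

We shall twice use the following consequence of a partition of unity. If a function on a compact subset of a Euclidean space agrees, near each point of that set, with some smooth function, then it is the restriction of a function in $C_c^\infty$.

\begin{lemma}\label{L:3.1}
The numbers $Z_j$ and $\om_j$ in \eqref{e3.1}-\eqref{e3.2} are determined by $z\in\Sigma_m$. There is a real function $P_m\in C_c^\infty(\C^S)$, depending only on $m$ modulo $3$, such that on $\Sigma_m$
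\begin{equation}\label{e3.3}
P_m(z)=8\,T_m(Z),\qquad\nabla_{z_\la}P_m(z)=\om_j^\la\,\nabla_{Z_j}T_m(Z)\quad\text{for $\la\in S_j$.}
\end{equation}
\end{lemma}

\begin{proof}
At a point of $\Sigma_m$, at least two of the $Z_j$ are nonzero. For these, $\om_j=z_{\la+1}/z_\la$ whenever $\la,\la+1\in S_j$. The remaining $\om_j$ is given by the first relation in \eqref{e3.2}. These formulas are smooth near the point and remain valid at nearby points of $\Sigma_m$. So each $\om_j$ is well defined on $\Sigma_m$ and has a smooth complex-valued extension $\tilde\om_j$. The extension does not vanish near $\Sigma_m$, and there we set
$$
\tilde Z_j(z):=\frac18\sum_{\la\in S_j}z_\la\,\tilde\om_j(z)^{-\la}.
$$
On $\Sigma_m$ we have $\tilde Z_j=Z_j$. Since the elements of $S_j$ add up to zero, we also have there
$$
d\tilde Z_j=\frac18\sum_{\la\in S_j}\om_j^{-\la}\,dz_\la-\frac{Z_j}{8\om_j}\Bigl(\sum_{\la\in S_j}\la\Bigr)d\tilde\om_j=\frac18\sum_{\la\in S_j}\om_j^{-\la}\,dz_\la.
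$$
Let $P_m$ be the product of $8T_m(\tilde Z(z))$ and a cut-off function equal to $1$ near $\Sigma_m$. Multiplication by $\om_j^{-\la}$ is a rotation of $\R^2$, whose transpose is multiplication by $\om_j^\la$. So \eqref{e3.3} follows from the chain rule.
\end{proof}

\begin{lemma}[Redundancy]\label{L:3.2}
For each $\la\in S$ there is a smooth function $h_\la:\C^S\to\C$, bounded together with all its derivatives, which does not depend on $z_\la$ and satisfies $h_\la(z)=z_\la$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $\la\in S_j$, and let $\pi$ be the projection that omits $z_\la$. It suffices to show that, near each point of the compact set $\pi(\Sigma)$, one smooth formula gives $z_\la$ in terms of $\pi z$ for all $z\in\Sigma$.

Since $\la$ belongs to a block of four consecutive integers in $S_j$, there is $s\in\{1,-1\}$ with $\la+s,\la+2s\in S_j$. Where $z_{\la+2s}\ne0$, we use the formula $z_\la=z_{\la+s}^2/z_{\la+2s}$.

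It remains to treat the points $z\in\Sigma$ with $|Z_j|=|z_{\la+2s}|<1/8$. By \eqref{e3.2}, such a point lies in $\Sigma_j\cup\Sigma_{j+1}$, and $|Z_{j+1}|,|Z_{j+2}|\ge1/8$. So $\om_{j+1}$ and $\om_{j+2}$ are quotients of nonzero coordinates of $\pi z$, and $\om_j$ is one of the two numbers
$$
\alpha:=\om_{j+1}\om_{j+2},\qquad\alpha':=\om_{j+1}/\om_{j+2}.
$$
In either case $z_\la(\om_j^s-\alpha^s)(\om_j^s-\alpha'^s)=0$, which means that
$$
z_\la=(\alpha\alpha')^{-s}\bigl((\alpha^s+\alpha'^s)\,z_{\la+s}-z_{\la+2s}\bigr).
$$
The right-hand side is a smooth function of $\pi z$ near the points in question.
\end{proof}

We now double the unknowns. Let $u=(z,y)\in\C^S\times\C^S=\R^{96}$, and let the superscripts $\ell=1,2$ denote real and imaginary parts. For $\delta>0$, define
\begin{equation}\label{e3.4}
\begin{aligned}
\Psi_0(z,y):={}&\frac12\sum_{\la\in S}\la\bigl(|z_\la|^2+|y_\la|^2\bigr)\\
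&+\sum_{\la\in S}\sum_{\ell=1}^2\Bigl(\delta\,\ell\,y_\la^\ell\bigl(z_\la^\ell-h_\la^\ell(z)\bigr)+\frac16(y_\la^\ell)^3\Bigr).
\end{aligned}
\end{equation}
By Lemma~\ref{L:3.2}, the second line has zero gradient on $\Sigma\times\{0\}$. Hence
\begin{equation}\label{e3.5}
\nabla_{z_\la}\Psi_0=\la z_\la,\qquad\nabla_{y_\la}\Psi_0=0\qquad\text{on $\Sigma\times\{0\}$.}
\end{equation}

\begin{lemma}\label{L:3.3}
There are $\delta,\varrho>0$ with the following property. If $\Phi\in C^\infty(\C^S)$ is real and $\|\Phi\|_{C^3}\le\varrho$, then the flux $\nabla\bigl(\Psi_0(z,y)+\Phi(z)\bigr)$ is strictly hyperbolic and genuinely nonlinear in the convex set $\U:=\{(z,y)\,:\,|y|<\varrho\}$.
\end{lemma}

\begin{proof}
Recall that if $\sigma$ is a simple eigenvalue of a Hessian $D^2\Psi$, with unit eigenvector $r$, then $\nabla\sigma\cdot r=D^3\Psi(r,r,r)$.

We first consider $\Psi_0$ at $y=0$. All the estimates below are uniform in $z\in\C^S$. We have
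$$
D^2\Psi_0(z,0)=\Lambda+\delta B(z),
$$
where $B$ is symmetric, bounded and independent of $\delta$, and $\Lambda$ is multiplication by $\la$ on the four-dimensional space $V_\la$ of the variables $(z_\la,y_\la)$. Let $\Pi$ be the orthogonal projection onto $V_\la$. Since $h_\la$ does not depend on $z_\la$,
$$
\Pi B(z)\big|_{V_\la}=\begin{pmatrix}0&D\\D&0\end{pmatrix},\qquad D=\begin{pmatrix}1&0\\0&2\end{pmatrix}.
$$
This matrix has the simple eigenvalues $\mu=\pm\ell$, $\ell=1,2$. The corresponding unit eigenvector $v_\mu$ has components $z_\la^\ell=1/\sqrt2$ and $y_\la^\ell=\pm1/\sqrt2$, and all its other components vanish.

For small $\delta$, exactly four eigenvalues of $\Lambda+\delta B$, counted with multiplicity, lie within $O(\delta)$ of $\la$. Choose orthonormal eigenvectors for them, and let $\sigma$, $r$ be one of these eigenvalues and its eigenvector. The elements of $S$ are distinct integers, so $|r-\Pi r|=O(\delta)$. Applying $\Pi$ to the eigenvalue equation and dividing by $\delta$, we find
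$$
\Bigl(\Pi B-\frac{\sigma-\la}\delta\Bigr)\Pi r=O(\delta).
$$
Hence $\sigma=\la+\delta\mu+O(\delta^2)$ and $r=\pm v_\mu+O(\delta)$, for some $\mu\in\{\pm1,\pm2\}$. By orthogonality, the four eigenvectors correspond to four different values of $\mu$. Furthermore,
$$
D^3\Psi_0(r,r,r)=\pm2^{-3/2}+O(\delta),
$$
the main term coming from the cubes in \eqref{e3.4}.

We fix $\delta$ so small that, at $y=0$, the eigenvalues are at distance at least $\delta/2$ from each other, and $|D^3\Psi_0(r,r,r)|\ge1/4$ for every unit eigenvector. For $|y|<\varrho$, the second and third derivatives of $\Psi_0+\Phi$ at $(z,y)$ differ from those of $\Psi_0$ at $(z,0)$ by $O(\varrho)$, uniformly in $z$. For small $\varrho$, the eigenvalues thus remain simple, the unit eigenvectors move by $O(\varrho/\delta)$, and $|D^3(\Psi_0+\Phi)(r,r,r)|\ge1/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1.1}]
The objects $P_m$, $\Psi_0$ and $\varrho$ were fixed without reference to $k$ or $\ve$. We apply Proposition~\ref{P:2.1} with $r=1$ and set
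$$
\Phi(z):=\sum_{m\ge0}g_m\bigl(|z|^2/8\bigr)P_m(z),\qquad\Psi:=\Psi_0+\Phi.
$$
By Proposition~\ref{P:2.1}\,(iv), $\Phi$ is smooth, and $\|\Phi\|_{C^3}\le\varrho$ if $k$ is small enough. We fix such a $k$. Assertion (i) then follows from Lemma~\ref{L:3.3}.

Define $u=(z,0)$ by
$$
z_\la(t,x):=\sum_{m\equiv j\ (\mathrm{mod}\ 3)}A_m(t)\,e^{ik_m(x-\la t)},\qquad\la\in S_j.
$$
Let $t\in[t_m,t_{m+1}]$. Then $z$ has the form \eqref{e3.1}, with $Z$ given by \eqref{e2.6} and with $\om_j=e^{-ik_jt}$ for $j=m,m+1,m+2$. The conditions \eqref{e3.2} hold because of the relation $k_m=k_{m+1}+k_{m+2}$ and Proposition~\ref{P:2.1}\,(ii). So $z(t,x)\in\Sigma_m$.

Moreover $|z|^2=8E(t)$, so only the $m$-th term of $\Phi$ contributes to the flux. By \eqref{e3.3} and \eqref{e2.8}, $P_m(z)=0$. Using \eqref{e3.3} and \eqref{e3.5}, we get, for $\la\in S_j$,
$$
\nabla_{z_\la}\Psi(u)=\la z_\la+\om_j^\la\,g_m(E)\,\nabla_{Z_j}T_m(Z),\qquad\nabla_{y_\la}\Psi(u)=0.
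$$
The equations for $y$ are therefore satisfied. Since $(\po_t+\la\po_x)z_\la=\om_j^\la\,\po_tZ_j$ and $\om_j$ does not depend on $x$, the equation for $z_\la$ is the $j$-th component of the system in \eqref{e2.8}, multiplied by $\om_j^\la$.

Hence $u$ is a smooth solution of \eqref{e1.1}, with values in the compact set $\Sigma\times\{0\}\subset\U$. At $t=0$ only $A_0$ and $A_1$ are nonzero. Finally, \eqref{e1.6} follows from $|u|^2=8E(t)$ and Proposition~\ref{P:2.1}\,(iii).
\end{proof}

\section{The decay property for rich systems}\label{S:4}

In this section $u$ is a bounded solution with values in the compact set $K$, and $u_0\in\BAP(\R)$. We assume \eqref{e1.3} throughout. Richness will be used only in Lemma~\ref{L:4.2}.

It is convenient to extend $\Me$ to all of $L^\infty(\R)$, as the limit of $\frac1{2R}\int_{-R}^Rg\,dx$ along a fixed free ultrafilter on the set of $R\in\N$. The extension is linear and positive, and $\Me(1)=1$. It satisfies $\Me(\po_xg)=0$ for bounded Lipschitz $g$, and $\Me(\chi*g)=\Me(g)\int\chi$ for $\chi\in L^1(\R)$. We shall also use that
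\begin{equation}\label{e4.1}
\lim_{L\to\infty}N_1\Bigl(\frac1L\int_0^Lg(\cdot+y)\,dy-\Me(g)\Bigr)=0\qquad\text{for $g\in\BAP(\R)$.}
\end{equation}
Indeed, this is clear for trigonometric polynomials, and averaging does not increase $N_1$.

For every entropy pair, and for $t>0$,
\begin{equation}\label{e4.2}
\po_t\eta(u)+\po_x\bigl(q(u)-\po_x\eta(u)\bigr)=-D^2\eta(u)(\po_xu,\po_xu).
\end{equation}

\begin{lemma}\label{L:4.1}
For all $t>0$ we have $u(t,\cdot)\in\BAP(\R)$ and $\Me(u(t,\cdot))=\Me(u_0)$. Moreover, the function $\mathcal D(t):=\Me(|\po_xu(t,\cdot)|^2)$ is integrable on $[1,\infty)$.
\end{lemma}

\begin{proof}
The space $X:=L^\infty(\R)\cap\BAP(\R)$ is closed in $L^\infty(\R)$. It is stable under composition with Lipschitz maps and under convolution with integrable kernels. Replace $f$ by a function in $C_c^\infty(\R^n;\R^n)$ that agrees with it on $K$. For any $T>0$, the Picard iterates for \eqref{e1.4} are then bounded continuous maps from $(0,T]$ into $X$, and they converge uniformly to the unique bounded solution. So $u(t,\cdot)\in X$.

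The conservation of the mean follows by applying $\Me$ to \eqref{e1.4}. Applying $\Me$ to \eqref{e4.2} with $\eta=\eta_*$ gives $\frac d{dt}\Me(\eta_*(u))\le-c\,\mathcal D(t)$ for some $c>0$. Since $\eta_*(u)$ is bounded, $\mathcal D$ is integrable on $[1,\infty)$.
\end{proof}

The next inequality is the main step. It bounds the oscillation present at a given time by the dissipation that is still to come. This is what fails for the solutions of Sections~\ref{S:2} and~\ref{S:3}.

\begin{proposition}[Interlacing inequality]\label{P:4.1}
Let $(\eta_1,q_1)$ and $(\eta_2,q_2)$ be entropy pairs defined near $K$, with $\eta_1,\eta_2\ge0$, and assume that the two pairs have disjoint supports. Then there is $C>0$ such that, for all $t_0\ge1$,
\begin{equation}\label{e4.3}
\Me\bigl(\eta_1(u(t_0,\cdot))\bigr)\,\Me\bigl(\eta_2(u(t_0,\cdot))\bigr)\le C\int_{t_0}^\infty\mathcal D(t)\,dt.
\end{equation}
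\end{proposition}

\begin{proof}
We may assume that $\eta_1+\eta_2\le1$ on $K$. For $l=1,2$, put $\rho_l:=\eta_l(u)$ and $J_l:=q_l(u)-\po_x\rho_l$. By \eqref{e4.2} and the hypothesis on the supports,
\begin{equation}\label{e4.4}
\po_t\rho_l+\po_xJ_l=\mu_l,\qquad|\mu_l|\le C|\po_xu|^2,\qquad\rho_1\rho_2=J_1\rho_2=J_2\rho_1=0.
\end{equation}
Fix $L\ge1$ and $0<\ve\le1$. Let $\rho:=\rho_1+\rho_2+\ve$, and define, at each time $t\ge1$,
\begin{align*}
\zeta(x)&:=\frac1L\int_x^\infty\rho_2(y)\exp\Bigl(-\frac1L\int_x^y\rho\Bigr)dy,\\
\xi(x)&:=\frac1L\int_{-\infty}^x\rho_1(y)\exp\Bigl(-\frac1L\int_y^x\rho\Bigr)dy.
\end{align*}
Both functions take values in $[0,1]$. Since $\rho\ge\ve$, they are smooth in $(t,x)$, with bounded derivatives. They satisfy
\begin{equation}\label{e4.5}
-L\po_x\zeta+\rho\zeta=\rho_2,\qquad L\po_x\xi+\rho\xi=\rho_1.
\end{equation}
We study the functional $Q(t):=\Me(\rho_1\zeta)$. In what follows, $C$ does not depend on $\ve$, $L$, $t_0$ or $t$.

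\smallskip
\emph{Step 1: $Q$ is almost conserved.} We use the second equation in \eqref{e4.5}, integrate by parts, and then use the time derivative of the first equation. This gives
$$
\Me(\rho_1\po_t\zeta)=\Me\bigl(\xi\,(-L\po_x\po_t\zeta+\rho\,\po_t\zeta)\bigr)=\Me\bigl(\xi\,(\po_t\rho_2-\zeta\,\po_t\rho)\bigr).
$$
Therefore
\begin{equation}\label{e4.6}
Q'=\Me\bigl(\zeta(1-\xi)\,\po_t\rho_1+\xi(1-\zeta)\,\po_t\rho_2\bigr).
\end{equation}
From \eqref{e4.5} we also obtain
\begin{align*}
L\,\po_x\bigl(\zeta(1-\xi)\bigr)&=\ve\zeta-\rho_2(1-\zeta-\xi),\\
L\,\po_x\bigl(\xi(1-\zeta)\bigr)&=-\ve\xi+\rho_1(1-\zeta-\xi).
\end{align*}
We insert \eqref{e4.4} in \eqref{e4.6} and integrate by parts. The terms containing $J_1\rho_2$ and $J_2\rho_1$ vanish, and we are left with
$$
Q'=\frac\ve L\Me(J_1\zeta-J_2\xi)+\Me\bigl(\zeta(1-\xi)\mu_1+\xi(1-\zeta)\mu_2\bigr).
$$
Hence, for $t\ge t_0$,
\begin{equation}\label{e4.7}
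Q(t_0)\le Q(t)+C\ve(t-t_0)+C\int_{t_0}^\infty\mathcal D(s)\,ds.
\end{equation}

\smallskip
\emph{Step 2: $Q$ is small when $u$ varies slowly.} Let $\delta,R>0$, and put $W(x):=\int_x^{x+R}|\po_x\rho_1|$. Suppose that $\rho_1(x)>2\delta$ and $W(x)\le\delta$. Then $\rho_1>\delta$ on $[x,x+R]$, and so $\rho_2=0$ there. By \eqref{e4.5},
$$
\zeta(x)\le e^{-\delta R/L}\zeta(x+R)\le e^{-\delta R/L}.
$$
Thus $\rho_1\zeta\le2\delta+W/\delta+e^{-\delta R/L}$ at every point. Since $\Me(W)=R\,\Me(|\po_x\rho_1|)\le CR\,\mathcal D(t)^{1/2}$, we get
\begin{equation}\label{e4.8}
Q(t)\le2\delta+\frac{CR}\delta\,\mathcal D(t)^{1/2}+e^{-\delta R/L}.
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Since $\rho\le2$, we have $\zeta(x)\ge e^{-2}L^{-1}\int_x^{x+L}\rho_2$. Together with \eqref{e4.7} and \eqref{e4.8}, this yields
\begin{multline*}
e^{-2}\Me\Bigl(\rho_1(t_0,\cdot)\,\frac1L\int_0^L\rho_2(t_0,\cdot+y)\,dy\Bigr)\\
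\le C\int_{t_0}^\infty\mathcal D(s)\,ds+C\ve(t-t_0)+2\delta+\frac{CR}\delta\,\mathcal D(t)^{1/2}+e^{-\delta R/L}.
\end{multline*}
We first let $\ve\to0$. Next we let $t\to\infty$ along a sequence on which $\mathcal D(t)\to0$, which exists by Lemma~\ref{L:4.1}. Then we let $R\to\infty$, and then $\delta\to0$. Only the first term on the right-hand side remains. Finally we let $L\to\infty$. Since $\rho_2(t_0,\cdot)\in\BAP(\R)$, \eqref{e4.1} gives \eqref{e4.3}.
\end{proof}

We now show that rich systems have enough entropies of the kind required above. Fix a compact box $\BB$ that contains $w(K)$ in its interior. If $n\ge3$, we take $\BB\subset w(\U)$. If $n\le2$, we regard the eigenvalues as functions of $w$, and extend them smoothly from a neighborhood of $w(K)$ to all of $\R^n$, keeping them strictly ordered. In the coordinates $w$, the equations for an entropy pair are
\begin{equation}\label{e4.9}
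\po_jq=\la_j\,\po_j\eta,\qquad j=1,\dots,n.
\end{equation}

\begin{lemma}\label{L:4.2}
Let $1\le l\le n$, and let the hyperplane $\{w_l=c\}$ meet the interior of $\BB$. There is a smooth solution of \eqref{e4.9} on $\BB$ such that $\eta=q=0$ for $w_l\le c$ and $\eta>0$ for $w_l>c$. The same holds with both inequalities for $w_l$ reversed.
\end{lemma}

\begin{proof}
We may take $l=1$. The last assertion follows on replacing $w_1$ by $-w_1$. Functions $p_1,\dots,p_n$ are the derivatives $\po_j\eta$ of a solution of \eqref{e4.9} if and only if the forms $\sum p_j\,dw_j$ and $\sum\la_jp_j\,dw_j$ are closed, that is,
\begin{equation}\label{e4.10}
\po_kp_j=\frac{p_k\,\po_j\la_k-p_j\,\po_k\la_j}{\la_j-\la_k},\qquad j\ne k.
\end{equation}

We use the classical solution of the Goursat problem for this linear system, which goes back to Darboux (see \cite[Chapter~12]{Se2} and \cite{Ts}). It states the following. \emph{Suppose that $n\le2$, or that the $\la_j$ are the eigenvalues of a rich system of conservation laws. Let $\bar w$ be a point of the box, and prescribe each $p_j$, as a smooth function, on the line through $\bar w$ parallel to the $j$-th axis. Then \eqref{e4.10} has a unique smooth solution on the box with these values.}

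Take $\bar w\in\BB$ with $\bar w_1=c$. We prescribe the value $0$ for $p_j$, $j\ne1$, and the value $\phi(w_1)$ for $p_1$, where
$$
\phi(s):=\exp\Bigl(Ns-\frac1{s-c}\Bigr)\quad\text{for $s>c$},\qquad\phi(s):=0\quad\text{for $s\le c$}.
$$
The number $N>0$ will be chosen large, and the constants $C$ below do not depend on it. Since $\phi'\ge N\phi$, we have $\int_c^s\phi\le\phi(s)/N$ for $s\ge c$.

On the slice $\{w_1=c\}$, the functions $p_j$, $j\ne1$, solve a closed system of the form \eqref{e4.10} with zero data. By uniqueness they vanish there. Let $m(s)$ be the maximum of $|p_1|$ on $\BB\cap\{w_1=s\}$, and let $I(s):=|\int_c^sm|$. Integrating \eqref{e4.10} with $k=1$, as a linear ordinary differential equation for $p_j$, we get
$$
|p_j(w)|\le C\,I(w_1),\qquad j\ne1.
$$
Next we integrate the equations \eqref{e4.10} with $j=1$ along the segment from $(w_1,\bar w_2,\dots,\bar w_n)$ to $w$. This gives
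\begin{equation}\label{e4.11}
|p_1(w)-b(w)\,\phi(w_1)|\le C\,I(w_1),
\end{equation}
where the integrating factor $b$ satisfies $C^{-1}\le b\le C$. In particular $m\le C\phi+CI$.

By Gronwall's inequality, $I(s)=0$ for $s\le c$, and $I(s)\le C\int_c^s\phi\le C\phi(s)/N$ for $s>c$. So all the $p_j$ vanish for $w_1\le c$. If $N$ is large, \eqref{e4.11} shows that $p_1>0$ for $w_1>c$. The primitives $\eta$ and $q$ that vanish at $\bar w$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1.3}]
The almost periodicity of $u(t,\cdot)$ was proved in Lemma~\ref{L:4.1}. Define probability measures $\nu_t$ on $K$ by
$$
\int g\,d\nu_t:=\Me\bigl(g(u(t,\cdot))\bigr),\qquad g\in C(K).
$$
Let $\nu$ be a weak limit of $\nu_t$ along a sequence of times tending to $\infty$.

Suppose that $\supp\nu$ contains two different points $u_-$ and $u_+$. After relabeling them, there are an index $l$ and numbers $c_\pm$ with
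$$
w_l(u_-)<c_-<c_+<w_l(u_+).
$$
Lemma~\ref{L:4.2} provides two entropy pairs near $K$, supported in $\{w_l\le c_-\}$ and in $\{w_l\ge c_+\}$ respectively, with $\eta_1,\eta_2\ge0$, $\eta_1(u_-)>0$ and $\eta_2(u_+)>0$. Then $\int\eta_1\,d\nu$ and $\int\eta_2\,d\nu$ are both positive. This contradicts \eqref{e4.3}, whose right-hand side tends to $0$ as $t_0\to\infty$, by Lemma~\ref{L:4.1}.

So $\nu$ is a Dirac mass. By Lemma~\ref{L:4.1}, its barycenter is $\Me(u_0)$. Therefore $\nu_t$ converges weakly to the Dirac mass at $\Me(u_0)$ as $t\to\infty$. Taking $g(v)=|v-\Me(u_0)|$, we obtain \eqref{e1.5}.
\end{proof}

\end{document}
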